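\documentclass[onecolumn,prd,nofootinbib]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\iu}{{\rm cm^{-2}\,s^{-1}\,sr^{-1}}}
\newcommand{\xu}{{\rm cm^{2}\,s\,sr}}

\begin{document}
\title{Implications of the end point of the Tibet AS$_\gamma$ spectrum for heavy dark matter}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Air shower arrays set leading limits on dark matter decaying at the PeV scale, but the Tibet AS$_\gamma$ and LHAASO data used for this purpose stop at 1 and 1.6~PeV. The most energetic photon-like event reported in the whole Tibet field of view has 957~TeV. Here we turn the absence of harder events into a bound. We recover the exposure from published counts and fluxes, and bound the halo signal from below by a convexity inequality. Provided that the acceptance does not fall between 1 and 10~PeV, the photon intensity in this band is below $3.2\times10^{-16}\,\iu$ at 95\% C.L. The lifetime of a particle of mass $m$ yielding $N$ photons in the band then exceeds $1.26\times10^{30}\,N\,({\rm PeV}/m)$~s, whatever the final state and the backgrounds. For photon lines at $m\simeq4$--7~PeV this improves on the KASCADE limit by a factor 4.5. For $\tau^+\tau^-$ at 20--25~PeV it improves on the LHAASO limit, as we reconstruct it, by a factor of about 2. We claim no improvement for hadronic final states.
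\end{abstract}
\maketitle

\section{Introduction}

Gamma-ray astronomy reached the PeV scale five years ago, when Tibet AS$_\gamma$ detected the diffuse emission of the Galactic disk~\cite{Tibet} and LHAASO found the first PeV photons from Galactic sources~\cite{Nature}. The potential of such arrays for decaying dark matter (DM) had been anticipated~\cite{ES15}, and it was soon put to use~\cite{ES21,Maity}. Esmaili and Serpico~\cite{ES21} derived bounds from the Tibet spectra of the Galactic plane. They showed that arrival directions are more constraining, but had to leave those bounds tentative, in part because the exposure had not been released. Neronov, Semikoz and Vovk~\cite{NSV}, whose approach is the closest to ours, converted the high-latitude Tibet counts into a flux limit between 0.1 and 1~PeV.

The reference result is now the LHAASO halo search~\cite{LHAASO}, which uses photons between 0.1 and 1.6~PeV. Its authors find it about ten times stronger than the model-independent Tibet bounds, and generally stronger than IceCube except in neutrino channels. At higher photon energies, DM studies rely on the limits of KASCADE and KASCADE-Grande~\cite{KASCADE}\footnote{See~\cite{Kalashev,Ishiwata,Chianese21,Chianese26} for such studies, and~\cite{Akl} for a recent application of PeV data to superheavy DM.}. More recently, the LHAASO spectra of the Galactic plane~\cite{plane}, which end at 1~PeV, have been used in~\cite{Boehm,Dubey,Rocamora}, and Carpet-3 has published isotropic flux limits~\cite{Carpet}.

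These searches leave a weak spot between 1.6~PeV, where the LHAASO table ends, and 3.7~PeV, where KASCADE becomes free of background. In this article we cover it with information that, to our knowledge, has not been used before: Tibet AS$_\gamma$ reported no photon-like event above 1~PeV from any direction. In Sec.~\ref{spec} we recover the exposure and derive a limit on the intensity. In Sec.~\ref{ang} we translate it into a lifetime bound and compare it with existing ones. Sec.~\ref{concl} contains our conclusions. All our numbers follow from published inputs by elementary quadrature.

\section{\label{spec}Spectral analysis}

We take the following from~\cite{Tibet}. The array lies at latitude $\varphi=30.1^\circ$ and covers $65\,700~{\rm m}^2$. The sample has 719 live days and zenith angles $\theta<40^\circ$. The muon cut retains 30\% of the photons and about $10^{-6}$ of the cosmic rays. It leaves 38 events with $E>398$~TeV in the entire field of view, ten of them at $|b|>20^\circ$. Table~S3 of~\cite{Tibet} lists all 38 in the bin $398<E/{\rm TeV}<1000$, and the highest energy is
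\be
E_{\max}=957~{\rm TeV}.
\ee
The energy resolution is about 10\% at 400~TeV, and the energy scale is known to 12\%.

Let $X$ be the exposure after all cuts, so that an isotropic intensity $I$ gives $XI$ events. The collaboration used its simulated exposure to convert excess counts into fluxes in Region~I ($25^\circ<l<100^\circ$) and Region~II ($50^\circ<l<200^\circ$), both with $|b|<5^\circ$. We can therefore invert the conversion. If a region receives a share $f$ of the exposure, then
\be
X=\frac{N_{\rm on}-N_{\rm bkg}}{f\,I}\,.\label{cal}
\ee
The same counts enter the numerator and the published $I$, so their Poisson fluctuation cancels.

We compute $f$ from the geometrical acceptance at declination $\delta$~\cite{Sommers},
\be
\omega(\delta)=\frac{h\sin\varphi\sin\delta+\cos\varphi\cos\delta\,\sin h}{\pi}\,,\qquad
\cos h=\frac{\cos40^\circ-\sin\varphi\sin\delta}{\cos\varphi\cos\delta}\,,\label{omega}
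\ee
whose integral over the sky is $\pi\sin^240^\circ=1.298$~sr. On the Galactic equator $\sin\delta=0.890\sin(l-32.9^\circ)$. At $l=37.5^\circ,62.5^\circ,\dots,187.5^\circ$ this gives $\omega=0.153$, 0.232, 0.236, 0.177, 0.188, 0.240, 0.224. The first three values sample Region~I and the last six sample Region~II. A region of solid angle $\Omega$ and mean acceptance $\bar\omega$ has $f=\bar\omega\,\Omega/1.298$.

The strip $|b|<10^\circ$ has $f\simeq0.18$. The published ratio 0.27 between its exposure and that of $|b|>20^\circ$ then gives $f\simeq0.66$ for the latter, so that $N_{\rm bkg}=10f/0.66$. Finally, the intensity in the bin is the differential flux at 534~TeV times 410~TeV for an $E^{-2.7}$ spectrum (405~TeV for $E^{-3}$).

\begin{table}[h]
\begin{tabular}{c|cccccccc}
\hline\hline
Region & $\Omega$ [sr] & $\bar\omega$ & $f$ & $N_{\rm on}$ & $N_{\rm bkg}$ & $dI/dE$ & $I$ & $X$\\ \hline
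I & ~0.228~ & ~0.207~ & ~0.0363~ & 10 & 0.55 & ~$6.86\times10^{-17}$~ & ~$2.81\times10^{-14}$~ & ~$9.3\times10^{15}$\\
II & 0.456 & 0.216 & 0.0760 & 10 & 1.15 & $2.99\times10^{-17}$ & $1.23\times10^{-14}$ & ~$9.5\times10^{15}$\\
\hline\hline
\end{tabular}
\caption{Calibration of the exposure in the bin 398--1000~TeV. The counts $N_{\rm on}$ and the fluxes at 534~TeV are from~\cite{Tibet} and its Table~S2. The units are ${\rm TeV^{-1}}\,\iu$ for $dI/dE$, $\iu$ for $I$, and $\xu$ for $X$.}
\label{tab:cal}
\end{table}

The two determinations in Table~\ref{tab:cal} agree within 3\%, and we adopt the smaller one,
\be
X=9.3\times10^{15}~\xu .\label{X}
\ee
This is 58\% of the nominal product of area, live time, aperture and muon-cut efficiency, $1.6\times10^{16}~\xu$, which ignores the other selection cuts.

Our bounds rest on one hypothesis about the detector: {\it the exposure of the published sample between 1 and 10~PeV is not smaller than Eq.~(\ref{X}).} Two facts support it. First, Ref.~\cite{Tibet} repeatedly describes the 38 events as those with $E>398$~TeV, and its account of the selection mentions no upper energy cut. Second, the allowed muon number grows as the shower size to the power 1.2, faster than the roughly linear muon content of photon showers. Only the collaboration can confirm the hypothesis, however. If the exposure were lower by some factor, our bounds would weaken by that factor.

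We use $E_{\max}$ as the test statistic, a simple relative of the gap methods of direct detection~\cite{Yellin}. Let $s(E)$ and $B(E)\ge0$ be the expected numbers of signal and background events above $E$. For Poisson events,
\be
P(E_{\max}\le E)=e^{-s(E)-B(E)}\le e^{-s(E)}.\label{gap}
\ee
We reject a model if $s(E_{\max})>\ln20\simeq3.0$. A true model is rejected only when $E_{\max}$ falls below the energy at which $s=\ln 20$. By Eq.~(\ref{gap}), this has probability at most 5\% for any $B$. The test thus needs no background model, and there is no trial factor for starting the empty interval at the last event.

We round the threshold up to 1~PeV and discard the signal above 10~PeV. For the continuum spectra considered below, the rounding gives away more than the per cent effect of the resolution. Lines must lie above about 1.3~PeV. The exposure-weighted mean intensity then obeys
\be
\bar I\,(1\text{--}10~{\rm PeV})<\frac{3.0}{X}=3.2\times10^{-16}~\iu\qquad(95\%~{\rm C.L.}).\label{Ilim}
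\ee
At 90\% C.L. the limit is $2.5\times10^{-16}~\iu$. This is six times below the KASCADE limit above 1.5~PeV at the same confidence level, although our threshold is lower.

The empty interval is a favourable outcome. In the LHAASO samples of~\cite{LHAASO} and~\cite{Cygnus}, the ratio of counts above 1~PeV to counts at 0.4--1~PeV is $7/81$ and $8/58$, respectively. Scaling the 38 Tibet events, one would expect three to five events from hadrons and Galactic photons, and zero has a probability of roughly 1--4\%. A downward fluctuation does not affect the coverage of the test, but it is a further reason to have the hypothesis confirmed. One or three events above 1~PeV would weaken Eq.~(\ref{Ilim}) by a factor 1.6 or 2.6.

LHAASO offers a rough independent check. It estimates a background of 0.75 events above 1~PeV in a circle of radius $6^\circ$ in Cygnus~\cite{Cygnus}, and a background drawn from off-source data includes any halo photons. That data set is five times the one of~\cite{Nature}, which for a photon efficiency of 50\% amounts to about $3\times10^{15}~\xu$ in the circle. Hadrons and halo photons together then contribute $(2\text{--}3)\times10^{-16}~\iu$, in line with Eq.~(\ref{Ilim}). We make no further use of this estimate.

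\section{\label{ang}Angular distribution analysis}

Let $N(E_1,E_2)$ be the number of prompt photons per decay between $E_1$ and $E_2$, expressed in PeV. If the attenuation length is at least $\lambda$, their intensity at an angle $\psi$ from the Galactic Center satisfies
\be
I(c)\ge\frac{\rho_\odot\,N(E_1,E_2)}{4\pi\,m\,\tau_{\rm DM}}\,L(c)\,,\qquad
L(c)=\int_0^\infty dy\;e^{-y/\lambda}\,\frac{\rho\big(\sqrt{R^2+y^2-2Ryc}\,\big)}{\rho_\odot}\,,\label{sig}
\ee
where $c=\cos\psi$. Inverse Compton and cascade photons only add to the signal, and we omit them. We use the halo of~\cite{ES21}: a Navarro-Frenk-White profile~\cite{NFW}, $\rho\propto r^{-1}(r_s+r)^{-2}$, with $r_s=24$~kpc, $R=8.3$~kpc and $\rho_\odot=0.39~{\rm GeV\,cm^{-3}}$.

The mean free path on the CMB has a minimum of 7~kpc near 2.2~PeV, where dust emission adds a few per cent to the local opacity~\cite{VL}. We set $\lambda=6.5$~kpc at all energies and in all directions.

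The average of $L$ over the field of view can be bounded without knowing the zenith dependence of the acceptance. We only need the acceptance to be symmetric in azimuth and the live time to be uniform in sidereal time. As a function of $u=r^2$,
\be
\ln\rho={\rm const}-\tfrac12\ln u-2\ln(r_s+\sqrt u)
\ee
is decreasing and convex, and hence so is $\rho$. Since $u=R^2+y^2-2Ryc$ is linear and decreasing in $c$, the function $L(c)$ is increasing and convex. The same holds for Einasto and cored isothermal profiles.

Now average the unit vector of the arrival direction over the acceptance. The azimuthal average is $\langle\cos\theta\rangle$ times the zenith vector. The sidereal average of the zenith vector is $\sin\varphi$ times the polar axis. Projecting on the Galactic Center, at $\delta_{\rm GC}=-28.9^\circ$, gives
\be
\langle c\rangle=\langle\cos\theta\rangle\sin\varphi\,\sin\delta_{\rm GC}\ \ge\ \sin\varphi\,\sin\delta_{\rm GC}=-0.243\,.
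\ee
Jensen's inequality and monotonicity then yield
\be
\langle L\rangle\ \ge\ L(\langle c\rangle)\ \ge\ L(-0.243)=4.26~{\rm kpc}.\label{jensen}
\ee
For the last number, the integrand at $y=0,2,\dots,12$~kpc equals 1, 0.650, 0.402, 0.242, 0.145, 0.087, 0.052. Simpson's rule gives 4.04~kpc, and the tail adds 0.22~kpc. In the same way, $L=3.35$, 3.75, 4.73, 5.58, 7.08~kpc at $c=-1$, $-0.6$, 0, 0.3, 0.6. The line of sight in Eq.~(\ref{jensen}) stays outside the solar circle, so the bound does not rely on a central cusp.

Combining Eqs.~(\ref{Ilim}), (\ref{sig}) and (\ref{jensen}), with $\rho_\odot\langle L\rangle\ge5.12\times10^{21}~{\rm GeV\,cm^{-2}}$, we obtain our main result:
\be
\boxed{\ \tau_{\rm DM}>1.26\times10^{30}~{\rm s}\ \ \frac{N(1,10)}{m/{\rm PeV}}\qquad(95\%~{\rm C.L.}).\ }\label{main}
\ee
It applies to any final state, and can be evaluated with any set of decay spectra, such as those of~\cite{HDM}.

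To compare with LHAASO, we reconstruct its bound for the same halo, attenuation and spectra. The search of~\cite{LHAASO} uses five regions of 0.274~sr at $\delta\simeq23^\circ$. The array had $0.432~{\rm km}^2$ for 340 days and $0.727~{\rm km}^2$ for 230 days, and each region was exposed for about 523 of these 570 days. At the LHAASO site, with $\theta<50^\circ$~\cite{Crab}, Eq.~(\ref{omega}) gives $\omega=0.27$. The total exposure is thus $9.2\times10^{16}\,\epsilon~\xu$. The photon efficiency $\epsilon$ was lowered by a tight cut designed to keep at least 50\%, and we take $\epsilon=0.5$.

The search region lies at $c\simeq0.6$ and the control regions at $c\simeq-0.1,-0.7,-0.7,-0.1$. Their mean columns are $L_k\simeq7.2$, 4.6, 3.7, 3.7, 4.6~kpc, with average $\bar L=4.76$~kpc. In the last bin, 1--1.58~PeV, they contain $n_k=1,0,3,1,2$ events. The best fit has no signal, while at the upper limit the fitted background vanishes. The criterion $-2\Delta\ln{\cal L}=2.71$ of~\cite{LHAASO} for the total signal $S$ therefore reads
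\be
S-7-7\ln\frac S7-\sum_k n_k\ln\frac{L_k}{\bar L}=1.355\,.
\ee
The sum equals $-0.66$, so $S=10.6$ and
\be
\tau_{\rm LHAASO}\simeq1.98\times10^{30}~{\rm s}\ \ \frac{\epsilon}{0.5}\ \frac{N(1,1.58)}{m/{\rm PeV}}\,.\label{tL}
\ee
In the five lower bins, the search region exceeds the mean of the control regions by 49, 0.5, 2.8, 4.5, 2.8 events, with variances of about 1460, 190, 61, 14, 6. At the limit~(\ref{tL}), we estimate an excess of two to five events per bin for the hard continua used below. These bins mildly favour a signal and do not tighten the bound.

The KASCADE limits at 90\% C.L. are $1.46\times10^{-15}~\iu$ above 1.50~PeV and $1.73\times10^{-16}~\iu$ above 3.67~PeV~\cite{KASCADE}. We keep the first as it stands. The second comes from zero events, and we convert it to 95\% C.L. by the factor $3.0/2.3$. With $\langle L\rangle\simeq4.3$~kpc at that site,
\be
\tau_{\rm KASCADE}\simeq\frac{10^{30}~{\rm s}}{m/{\rm PeV}}\ \max\big[\,0.28\,N(1.50,\infty),\ 1.83\,N(3.67,\infty)\,\big].\label{tK}
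\ee
The higher KASCADE thresholds are less constraining in the cases below. KASCADE-Grande starts at 13.8~PeV and has no reach for $m<27$~PeV.

Table~\ref{tab:res} evaluates the three bounds for channels whose spectra are available in closed form. With $x=2E/m$, we use two photons at $x=1$ for $\gamma\gamma$, the fit of~\cite{FPS} for $\tau^+\tau^-$, and leading-logarithm radiation for $e^+e^-$:
\be
\frac{dN_{\tau\tau}}{dx}=x^{-0.31}\,(6.94-4.93x-0.51x^2)\,e^{-4.53x},\qquad
\frac{dN_{ee}}{dx}=\frac{\alpha}{\pi}\,\frac{1+(1-x)^2}{x}\,\ln\frac{m^2}{m_e^2}\,.
\ee
These spectra omit electroweak showers~\cite{HDM}. Such corrections shift the lifetimes, but affect their ratios only through the spectral shape.

\begin{table}[h]
\begin{tabular}{cc|ccc|ccc|c}
\hline\hline
Channel & $m$ [PeV] & $N(1,10)$ & $N(1,1.58)$ & $N(3.67,\infty)$ & This work & LHAASO & KASCADE & Gain\\ \hline
$\gamma\gamma$ & 4 & 2 & 0 & 0 & {\bf 63} & -- & $14^{*}$ & 4.5\\
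$\gamma\gamma$ & 6 & 2 & 0 & 0 & {\bf 42} & -- & $9.4^{*}$ & 4.5\\
$\tau^+\tau^-$ & 10 & 0.60 & 0.32 & 0.014 & {\bf 7.5} & 6.3 & $0.87^{*}$ & 1.2\\
$\tau^+\tau^-$ & 20 & 1.18 & 0.39 & 0.20 & {\bf 7.4} & 3.9 & 1.8 & 1.9\\
$\tau^+\tau^-$ & 25 & 1.35 & 0.38 & 0.32 & {\bf 6.8} & 3.0 & 2.4 & 2.2\\
$e^+e^-$ & 10 & 0.23 & 0.079 & 0.035 & {\bf 2.9} & 1.6 & 0.64 & 1.9\\
$e^+e^-$ & 20 & 0.37 & 0.092 & 0.13 & {\bf 2.4} & 0.91 & 1.2 & 1.9\\
\hline\hline
\end{tabular}
\caption{Lower bounds on the lifetime from prompt photons, in units of $10^{28}$~s, according to Eqs.~(\ref{main}), (\ref{tL}) and (\ref{tK}). Starred entries come from the 1.50~PeV threshold and are at 90\% C.L. The gain is the ratio of our bound to the better of the other two.}
\label{tab:res}
\end{table}

{\it For photon lines at $m\simeq4$--7~PeV, the Tibet end point is 4.5 times more constraining than the LHAASO and KASCADE results. For prompt photons from charged leptons at $m\simeq20$~PeV, it is about twice as constraining.} The first factor applies equally to $\gamma\nu$, $\gamma Z$ and $\gamma h$ lines. Since KASCADE also saw no event above 3.67~PeV, the two expected signals can be added, and so can the corresponding lifetime bounds. For $\tau^+\tau^-$ at 25~PeV this gives $9\times10^{28}$~s, a gain of 3.

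The comparison with LHAASO is a reconstruction, not a reading of its published curves. The gains over it scale as $0.5/\epsilon$, and the one for $\tau^+\tau^-$ at 25~PeV would drop to 1.1 in the extreme case $\epsilon=1$. On the other hand, our test is exact, and the asymptotic criterion of~\cite{LHAASO} would make Eq.~(\ref{main}) stronger by a factor 2.2. For $e^+e^-$, the inverse Compton emission included in~\cite{LHAASO} can dominate, so those rows only compare the bounds that are independent of the halo magnetic field. For the softer hadronic spectra, the lower LHAASO bins and KASCADE-Grande become important, and we have not established a gain. We have also made no numerical comparison with Carpet-3~\cite{Carpet}. To match Eq.~(\ref{Ilim}) in its 1078 days, it would need a background-free acceptance of $10^4~{\rm m^2\,sr}$, with a muon detector eight times smaller than Tibet's.

There remain the bounds from the Galactic plane~\cite{ES21,Maity,Boehm,Dubey,Rocamora}. Those spectra end at 1~PeV and contain none of the line photons considered here. We estimate that a $\tau^+\tau^-$ model at our limit for $m=20$~PeV supplies only a fifth to a third of the intensity measured in~\cite{plane} at 0.8~PeV, and less at lower energies.

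Moreover, those spectra are differences between the plane and an off-source sky that also contains the halo, an effect that~\cite{LHAASO} includes in its own search. The convexity of $L$, which holds for any $\lambda$, shows how much this matters. LHAASO takes its background from the same declination, and on any full circle of declination $\langle c\rangle=\sin\delta\sin\delta_{\rm GC}\ge-0.49$. Its outer region, $125^\circ<l<235^\circ$, has $c\le-0.57$ throughout. Up to the masks applied in the background estimate, the halo therefore contributes {\it negatively} to the flux reported there. Likewise, by Eq.~(\ref{jensen}), the part of the Tibet Region~II with $l>105^\circ$ is dimmer in DM photons than the average field of view. Comparing such fluxes with the full halo intensity overstates their sensitivity. Equation~(\ref{main}) uses unsubtracted counts and is free of this problem.

\section{\label{concl}Conclusions}

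We have shown that the end point of the Tibet AS$_\gamma$ sample constrains decaying DM in a band of photon energies that other searches cover poorly. The unpublished exposure can be recovered from the counts and fluxes, and the halo signal can be bounded without a detailed angular acceptance. If the acceptance persists up to 10~PeV, the result is Eq.~(\ref{main}), which holds for every final state and requires no model of the backgrounds. It gives $\tau_{\rm DM}>6\times10^{29}$~s for $\gamma\gamma$ at 4~PeV and $\tau_{\rm DM}>7\times10^{28}$~s for $\tau^+\tau^-$ at 20~PeV. These are about 4.5 and 2 times the bounds that we obtain from KASCADE and LHAASO for the same signal.

Two steps by the experiments would take this further.
i) Tibet AS$_\gamma$ could confirm that its sample has no upper energy cut and state the photon efficiency above 1~PeV, which would remove our hypothesis.
ii) LHAASO could release its high-latitude counts and exposure above 1.6~PeV, including empty bins. The five regions of~\cite{LHAASO} alone have five times the exposure used here, and the full array has since accumulated far more.

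\end{document}
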